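# The long-distance limit of second harmonic generation for phase-modulated pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $C$-integrable approximation of Kamchatnov and Pavlov is extended to an exact general solution of the second harmonic generation equations, and the long-distance limit of this solution is found. For a pulse with absolutely continuous phase, the energy left unconverted at distance $\chi$ is $(C+o(1))\chi^{-1/3}$, with $C>0$ whenever phase modulation is present. For a monotone phase, the constant and the limiting shapes of both waves are given explicitly. In general, $C$ is determined by a boundary problem for the Laplace equation.

---

Second harmonic generation (SHG) by short pulses in one space dimension obeys the equations [1]

$$q_{1\chi}=-2q_2q_1^*,\qquad q_{2\tau}=q_1^2. \tag{1}$$

Here $q_1$ and $q_2$ are the complex amplitudes of the fundamental and harmonic waves, $\tau$ labels the points of the fundamental pulse, and $\chi$ measures the distance they have travelled. With $q_1=\frac12\sqrt Q\,e^{i\phi/2}$, the equations take the real form [2]

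$$(\ln Q)_{\chi\tau}-\phi_\chi\phi_\tau=-Q,\qquad (Q\phi_\tau)_\chi=0. \tag{2}$$

The system is $S$-integrable [3], and two $C$-integrable cases are known. For pure amplitude modulation, the second term in (2) vanishes and one gets the Liouville equation [4, 5]. For $Q\ll|\phi_\chi\phi_\tau|$, Kamchatnov and Pavlov [6] omitted the right hand side and solved the resulting system in terms of four arbitrary functions.

Later, Kaup and Steudel [7] studied the Goursat problem and its asymptotics by inverse scattering. Sakhnovich [8] reduced that problem rigorously to an inverse spectral problem, and Jin and Guo [9] constructed breathers on a nonzero background. Phase modulation has long been known to hinder conversion [10]. To our knowledge, however, the large-$\chi$ law for a general phase-modulated pulse has not been found.

Here we first remove the approximation made in [6]. We then obtain the large-$\chi$ law, which is our main result. For a monotone phase it corresponds to the remaining possibility in (2), omission of the *first* term.

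We prescribe $q_1(0,\tau)=f(\tau)$ for $0\le\tau\le T$ and $q_2(\chi,0)=g(\chi)$. The unconverted energy satisfies

$$W(\chi,\tau)=\int_0^\tau|q_1|^2d\tau',\qquad W_\chi=2|g|^2-2|q_2|^2\le4|g|W. \tag{3}$$

For $f\in L^2$ and $g\in L^1$, system (1) is a locally Lipschitz ordinary differential equation in $L^2(0,T)$. By (3), its solution exists for all $\chi\ge 0$ and $W$ is bounded.

The approximation of [6] amounts to setting $q_{2\tau}=0$, so it solves the linear equation $q_{1\chi}=-2gq_1^*$. To restore the omitted term, let $f,g$ be continuous, and let $A$ be the real Volterra operator with kernel $\operatorname{Im}[f^*(\tau)f(\tau')]$, $\tau'<\tau$. Define a function $\Pi(\chi,\tau)$ and an operator $S$ on $L^2(0,\tau)$ by

$$\Pi_\chi=-2g\Pi^*-2iA\Pi,\quad \Pi|_{\chi=0}=f,\qquad S=1+\int_0^\chi(\Pi\Pi^\dagger+\Pi^*\Pi^{\mathsf T})\,d\chi'. \tag{4}$$

The equation for $\Pi$ is linear and is solved by an everywhere convergent series of quadratures. The operator $S$ is real and symmetric, and $S\ge1$. With $p=S^{-1}\Pi$, the exact solution of (1) is

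$$q_1=p(\tau),\qquad q_2=g+\int_0^\tau\Pi p\,d\tau'. \tag{5}$$

Indeed, $S\,\partial_\tau p=-k(\cdot,\tau)p(\tau)$, where $k$ is the kernel of $S-1$, and this gives $q_{2\tau}=p(\tau)^2$. Next,

$$AS-SA^{\mathsf T}=(\Pi^*\Pi^{\mathsf T}-\Pi\Pi^\dagger)/2i,$$

because the two sides agree at $\chi=0$ and have equal $\chi$-derivatives. Substituting this into $p_\chi=S^{-1}(\Pi_\chi-S_\chi p)$ gives $p_\chi=-2q_2p^*-2iA^{\mathsf T}p$. The last term vanishes at the end point $\tau$, which proves (5).

Omitting $A$ and the integral in $S$ returns the approximation of [6]. For real data, $A=0$ and (5) is the Liouville solution. The construction is an operator variant of the Bäcklund–Darboux transformation of [8], where the parameter is a finite invertible matrix.

We turn to large $\chi$. From now on, assume that:

- $f=re^{i\phi/2}$, where $r\in L^2(0,T)$ is real, $Q=4r^2$, and $\phi$ is absolutely continuous;
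- $g$ is integrable and vanishes for $\chi>\chi_0$.

No smallness is required. The relevant characteristics of the input pulse are

$$L_\pm(\tau)=\frac12\int_0^\tau\sqrt{(Q\phi_\tau)_\pm}\,d\tau',\qquad L=L_++L_-, \tag{6}$$

where $(t)_\pm=\max(\pm t,0)$. For $z=x+iy$, using principal branches, put

$$h_s(z)=L_+(s)\operatorname{Re}(-z)^{-1/2}+L_-(s)\operatorname{Re}z^{-1/2}.$$

On the half-axes $\pm x>0$, $y=+0$, we have $h_s=L_\mp(s)|x|^{-1/2}$ and $\partial_yh_s=\frac12L_\pm(s)|x|^{-3/2}$.

For fixed $\tau$ we seek a function $u(z)$ which is even in $y$, continuous for $z\ne0$ and harmonic for $y\neq0$, with $u(\infty)=0$ and $u-h_\tau$ bounded. Its normal derivative $u_y$ on the real axis, defined by $\Delta u=2u_y\delta(y)$, must be locally bounded for $x\neq0$. For almost every $x$ we require

$$\big(u=0,\ u_y\le1\big)\quad\text{or}\quad\big(u=h_s,\ u_y=1+\partial_yh_s\ \text{ for some }s\in[0,\tau]\big). \tag{7}$$

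**Theorem 1.** *This problem has exactly one solution, and*

$$\lim_{\chi\to\infty}\chi^{1/3}W(\chi,\tau)=C(\tau):=\frac1\pi\int_{-\infty}^\infty u(x)\,dx,\qquad \frac{L^{4/3}}{4\pi}\le C\le3L^{4/3}. \tag{8}$$

The proof is given in the Appendix. The constant is independent of $g$. For comparison, the Liouville solution with $g=0$ has $W\sim1/(2\chi)$. Thus any phase modulation, however weak, changes the decay exponent from $1$ to $1/3$.

For a monotone phase the whole limit is explicit.

**Theorem 2.** *Let $\phi(0,\tau)$ be nondecreasing ($\sigma=1$) or nonincreasing ($\sigma=-1$). Then $C=\frac38L^{4/3}$. Moreover, as $\chi\to\infty$,*

$$\chi^{1/3}Q\to2L^{1/3}L'\ \text{ in }L^1(0,T),\qquad \chi^{-1/3}\phi\to3\sigma L^{2/3}\ \text{ uniformly in }\tau, \tag{9}$$

*and for every $\tau$*

$$\int_\chi^\infty\Big|q_2+\frac{i\sigma}4L^{2/3}\chi'^{-2/3}e^{i\phi}\Big|^2d\chi'=o(\chi^{-1/3}). \tag{10}$$

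To prove this, note that complex conjugation of (1) reverses $\sigma$, so either sign may be chosen. For $\sigma=-1$, put $\ell=L^{2/3}$ and

$$u=|y|+\operatorname{Re}\big[(\ell-z)^{3/2}z^{-1/2}\big].$$

This function has the required behaviour at $0$ and $\infty$. On $(0,\ell)$ we have $u=(\ell-x)^{3/2}x^{-1/2}<Lx^{-1/2}$ and $u_y=1$. Elsewhere on the axis, $u=0$ and

$$u_y=1-(1-\ell/x)^{1/2}(1+\ell/2x).$$

This is less than $1$ for $x>\ell$. For $x<0$ it is at most $1+\frac12L|x|^{-3/2}$, since $(1+t)^{1/2}(1-2t)\le1$ for $t\ge0$. Hence (7) holds, and integration gives $C=3\ell^2/8$.

Now take $\sigma=1$. Equations (1) give

$$\phi_\chi=-4\operatorname{Im}(q_2e^{-i\phi}),\qquad Q_\chi=-4Q\operatorname{Re}(q_2e^{-i\phi}),\qquad \phi_{\tau\chi}=4\phi_\tau\operatorname{Re}(q_2e^{-i\phi}).$$

So $\phi$ stays monotone in $\tau$, $Q\phi_\tau=4L'^2$, and $\phi(\chi,0)$ is bounded. By (3), (8) and integration by parts,

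$$\int_{\chi_0}^\chi|q_2|^2\chi'^{2/3}d\chi'=\big(\tfrac12C+o(1)\big)\chi^{1/3}.$$

The Cauchy–Schwarz inequality then yields

$$\phi\le4\int_0^\chi|q_2|\,d\chi'+O(1)\le\big(3L^{2/3}+o(1)\big)\chi^{1/3}. \tag{11}$$

For the converse, write $\tilde Q=\chi^{1/3}Q$, $\tilde\phi=\chi^{-1/3}\phi$ and $Q_\infty=2L^{1/3}L'$. Where $L>0$,

$$\tilde\phi_\tau+L^{-2/3}\tilde Q-4L^{-1/3}L'\ \ge\ L^{-2/3}(\tilde Q-Q_\infty)^2/\tilde Q, \tag{12}$$

with $0/0=0$. Theorem 1, applied for every $\tau$, shows that $\tilde Q\,d\tau\to Q_\infty d\tau$ weakly. Integrating (12) over $[\tau_0,\tau]$, with $L(\tau_0)>0$, we get

$$\tilde\phi(\tau)-\tilde\phi(\tau_0)\ge3L^{2/3}(\tau)-3L^{2/3}(\tau_0)+o(1).$$

Letting $L(\tau_0)\to0$ and using (11) proves the second limit in (9). It is uniform by monotonicity.

It follows that the integral of the right hand side of (12) over $[\tau_0,T]$ tends to zero. By Cauchy–Schwarz, so does $\int_{\tau_0}^T|\tilde Q-Q_\infty|$. The interval $[0,\tau_0]$ contributes at most $3L^{4/3}(\tau_0)+o(1)$, which proves the first limit.

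Finally, put $m=\frac14L^{2/3}\chi^{-2/3}$. The integral in (10) equals

$$\tfrac12W+\int_\chi^\infty m^2\,d\chi'-\tfrac12\int_\chi^\infty m\phi_\chi\, d\chi'.$$

By (8), (9) and integration by parts, these terms are $1$, $1$ and $-2$ times $\frac3{16}L^{4/3}\chi^{-1/3}$, up to $o(\chi^{-1/3})$. This proves (10).

As an example, a rectangular detuned pulse $f=f_0e^{i\omega\tau}$ leaves the energy

$$W\sim\tfrac38\,(2|\omega||f_0|^2\tau^2)^{2/3}\chi^{-1/3}.$$

Formulas (9) and (10) also show that $Q/(\phi_\chi\phi_\tau)\to1$ in measure on the part of the pulse where $L'>0$, with $\chi$ ranging over $[X,2X]$ and $X\to\infty$. For these pulses the condition of [6] therefore cannot persist, and (9), (10) give the regime that replaces it. Self-similar limits of this kind are known for Raman scattering and the Maxwell–Bloch equations [11].

We have not obtained a convergence rate in (8), nor a closed expression for $C$ when $\phi_\tau$ changes sign.

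### Appendix

We prove Theorem 1, taking $\tau=T$ and writing $h=h_T$. The limiting problem is in the spirit of Lax and Levermore [12], and the way it is identified is modelled on Kruzhkov's entropy inequalities [13].

**1. Transfer matrices.** System (1) is the compatibility condition [3] of

$$\psi_\chi=\begin{pmatrix}-i\zeta&-2q_2\\-2q_2^*&i\zeta\end{pmatrix}\psi,\qquad \psi_\tau=-\frac i\zeta\begin{pmatrix}|q_1|^2&-q_1^2\\q_1^{*2}&-|q_1|^2\end{pmatrix}\psi. \tag{A.1}$$

Let $Y_\tau$ be the transfer matrix of the first equation from $0$ to $\chi$. Let $R_\chi[s,t]$ be that of the second equation from $t$ *back* to $s\le t$. With $Y=Y_T$ and $R=R_\chi[0,T]$, compatibility gives

$$P:=RY=Y_0R_0[0,T]. \tag{A.2}$$

The $Y$'s are entire in $\zeta$, and the $R$'s are entire in $1/\zeta$. Any product $G=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of these matrices has $\det G=1$, $d=a^\#$ and $c=b^\#$, where $F^\#(\zeta)=F(\zeta^*)^*$.

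For $\operatorname{Im}\zeta\ge0$, differentiation with respect to the end points gives $G^\dagger\sigma_3G\ge\sigma_3$ and $G\sigma_3G^\dagger\ge\sigma_3$, where $\sigma_3=\operatorname{diag}(1,-1)$. Consequently

$$|a|^2\ge1+\max(|b|^2,|c|^2),\qquad |a|\le\|G\|\le2|a|. \tag{A.3}$$

In particular, $\ln|a|$ is nonnegative and harmonic in the upper half-plane. We set

$$N=\chi^{1/3},\qquad \zeta=z/N^2.$$

The symbol $N^{O(1)}$ denotes a factor lying between two fixed powers of $N$, locally uniformly in $y>0$.

If $G_1,G_2$ are such products and one of them is a matrix $R_\chi[s,t]$ or $R_0[s,t]$, then

$$|a(G_1G_2)|=|a(G_1)|\,|a(G_2)|\,N^{O(1)}. \tag{A.4}$$

Indeed, $a(G_1G_2)=a_1a_2(1+\omega)$, where $\omega=b_1c_2/(a_1a_2)$ and $|\omega|<1$. We have $\|R_\chi[s,t]-1\|\le e^{2W/|\zeta|}-1$ with $W$ bounded, so $|\omega|\le\frac12$ at a fixed point of the positive imaginary $\zeta$-axis. Harnack's inequality gives $\operatorname{Re}(1+\omega)\ge\mathrm{const}\cdot\operatorname{Im}\zeta$ for bounded $\zeta$, which proves (A.4).

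**2. The input pulse.** We claim that, locally uniformly in $y>0$,

$$N^{-1}\ln|a(R_0[s,t])|\to h_t-h_s. \tag{A.5}$$

This is a version of classical Sturm–Liouville asymptotics (cf. [14]), which we prove under our assumptions.

By (A.4) we may work on short intervals. Conjugating by a constant diagonal unitary matrix, we may assume that $\theta=\phi/2$ satisfies $|\theta|\le\pi/4$. Put

$$\psi=(\alpha+i\beta,\alpha-i\beta)^{\mathsf T},\quad X=\beta-\alpha\tan\theta,\quad Z=\alpha/N,\quad \kappa=(\tan\theta)_\tau,\quad \gamma=2r^2\cos^2\theta.$$

With a dot denoting $-\partial_\tau$, the second equation in (A.1) becomes

$$\dot X=N\kappa Z,\qquad \dot Z=-N\gamma X/z,\qquad\text{where }\ \gamma\kappa=Q\phi_\tau/4.$$

For smooth $\mu(\tau)>0$, the norm $(|X|^2/\mu+\mu|Z|^2)^{1/2}$ has logarithmic derivative at most $\frac N2|\kappa/\mu-\gamma\mu/z|+O(1)$. Let $\mu^2$ approximate $|z|(|\kappa|+\varepsilon)/(\gamma+\varepsilon)$ by truncation and smoothing, and then let $\varepsilon\to0$. By dominated convergence, $\frac12\int|\kappa/\mu-\gamma\mu/z|\,d\tau$ tends to $h_t-h_s$. This proves the upper bound in (A.5).

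For the lower bound take $z=i$, with initial values $X=1$, $Z=i$. The quantity $\Omega=\operatorname{Im}(X^*Z)$ satisfies $\dot\Omega=N\gamma|X|^2\ge0$. Hence $w=Z/X$ stays in the upper half-plane, and

$$\dot w=N(i\gamma-\kappa w^2),\qquad \dot\Omega/\Omega=N\gamma/\operatorname{Im}w.$$

For $D>0$, introduce the bounded function $\Psi=\arg\frac w{w+iD}$ and the quantity $B=D\operatorname{Re}\frac w{w+iD}$. Then $0<B\le D$, $\ 1/\operatorname{Im}w\ge1/B-1/D$, and

$$\frac{\dot\Psi}N=\gamma\operatorname{Re}\Big(\frac1w-\frac1{w+iD}\Big)-\kappa B.$$

The first term on the right has modulus at most $\gamma/(2\operatorname{Im}w)$. So for any smooth $\eta(\tau)$ with $|\eta|\le1$,

$$\frac1N\Big(\frac{\dot\Omega}\Omega-\eta\dot\Psi\Big)\ge\frac\gamma{2B}-\frac\gamma{2D}+\eta\kappa B\ge\sqrt{2\gamma|\kappa|}-\frac\gamma{2D}-D\big|\eta\kappa-|\kappa|\big|.$$

Integration by parts gives $\int\eta\dot\Psi=O(1)$, and the final value of $\Omega$ is at most $N^{O(1)}\|R_0[s,t]\|^2$. Let first $N\to\infty$, then $\eta\to\operatorname{sgn}\kappa$, then $D\to\infty$. This gives the lower bound $\int\sqrt{\gamma|\kappa|/2}\,d\tau=(h_t-h_s)(i)$.

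Every harmonic subsequential limit in (A.5) is thus at most $h_t-h_s$, with equality at $z=i$. Harnack compactness and the maximum principle prove (A.5).

**3. The limiting problem.** Put $u_N=N^{-1}\ln|a(R)|$ and $v_N=N^{-1}\ln|a(Y)|$. Since $g$ has compact support, $N^{-1}\ln|a(Y_0)|\to y$. By (A.2), (A.4) and (A.5), $u_N+v_N\to h+y$.

Both functions are nonnegative and harmonic. Any sequence $\chi\to\infty$ therefore has a subsequence along which they converge locally uniformly in $y>0$. Extend the limits $u,v$ evenly, so that

$$u+v=h+|y|. \tag{A.6}$$

The standard asymptotics $a(Y)e^{i\zeta\chi}\to1$ as $\zeta\to i\infty$, together with the Herglotz representation, gives $v_N\ge y$. Hence $0\le u\le h$.

A nonnegative harmonic function $U$ in $y>0$ satisfies

$$\int \frac{U(x+iy)}{1+x^2}\,dx\le\pi U(i+iy).$$

So the nonnegative subharmonic functions $N^{-1}\ln\|R\|$, $N^{-1}\ln\|R_0[s,T]\|$ and $N^{-1}\ln\|Y\|$ are bounded in $L^1_{\rm loc}$. By the mean value inequality they are locally uniformly bounded, the first two for $z\neq0$ and the third everywhere. They thus converge in $L^1_{\rm loc}$. It follows that $u$ is subharmonic for $z\ne0$, and $v$ is subharmonic in the whole plane.

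Taking the Laplacian of (A.6), we find $\Delta u=2u_y\delta(y)$ for $z\neq 0$, with $0\le u_y\le1+\partial_yh$. A logarithmic potential of a bounded density on a line is continuous, so $u$ is continuous for $z\ne0$. Also $h-u=v-|y|$ is bounded, since $v$ is bounded near $0$.

The key fact is that, for every $s\in[0,T]$,

$$\big|u-|y|-h_s\big|\ \text{ is subharmonic for }z\ne0. \tag{A.7}$$

To prove it, use two factorizations $P=K_jG_j$:

$$K_1=R,\quad G_1=Y;\qquad K_2=Y_0R_0[0,s],\quad G_2=R_0[s,T].$$

Put $M=\left(\begin{smallmatrix}1&-b(P)/a(P)\\0&1\end{smallmatrix}\right)$ and $a_j=a(G_j)$. The first column of $G_jM$ has norm at most $2|a_j|$. The second equals $K_j^{-1}(0,1/a(P))^{\mathsf T}$, so by (A.3) and (A.4) its norm is at most $N^{O(1)}/|a_j|$. Writing $G_1G_2^{-1}=(G_1M)(G_2M)^{-1}$, we obtain

$$\|G_1G_2^{-1}\|\le N^{O(1)}\big(|a_1/a_2|+|a_2/a_1|\big).$$

Conversely, a $2\times2$ matrix of determinant one has the same norm as its inverse. So $\|G_1G_2^{-1}\|$ is at least $\|G_1\|/\|G_2\|$ and at least $\|G_2\|/\|G_1\|$.

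Therefore $N^{-1}\ln\|G_1G_2^{-1}\|\to|v-(h-h_s)|$ off the real axis. These functions are subharmonic and locally uniformly bounded for $z\ne0$. Together with (A.6), this proves (A.7).

Apply (A.7) on the open sets where $u-|y|-h_s$ is positive or negative. For almost every real $x$ we get

$$(u-h_s)(u_y-1-\partial_yh_s)\ge0, \tag{A.8}$$

first for a countable dense set of $s$, and then for all $s$ by continuity. There are two cases.

- If $u+u_y<1$, then $u_y<1$, and (A.8) with $s=0$ forces $u=0$.
- Otherwise, since $u+u_y\le1+h+\partial_yh$, we can choose $s$ with $u+u_y=1+h_s+\partial_yh_s$. Then (A.8) reads $-(u-h_s)^2\ge0$.

Thus $u$ satisfies (7), which proves existence.

For uniqueness, note that (7) describes a curve along which both $u$ and $u_y$ are nondecreasing. If $u,\tilde u$ are two solutions, then $\Delta(u-\tilde u)\ge0$ wherever $u>\tilde u$. So $(u-\tilde u)_+$ is bounded and subharmonic for $z\neq0$, hence constant. It vanishes at infinity, so $u\le\tilde u$, and by symmetry $u=\tilde u$.

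**4. Bounds for $C$.** If $L=0$, then $u=0$. Otherwise, replacing $u(z)$ by $L^{-2/3}u(L^{2/3}z)$ reduces the problem to $L=1$, where $u\le h\le|z|^{-1/2}$.

For real $|x_0|>17$, compare $u$ in the disc $|z-x_0|\le1$ with

$$E_0=\tfrac14\big[(x-x_0)^2-y^2+2|y|\big]\ge0.$$

On the boundary circle, $u<\frac14\le E_0$. Where $u>E_0$ we have $u>0$, so $\Delta u\ge2\delta(y)$ by (7), whereas $\Delta E_0=\delta(y)$. The maximum principle gives $u\le E_0$, so $u(x_0)=0$.

Hence $u$ has compact support on the real axis, and $C\le\pi^{-1}\int_{-17}^{17}h\,dx<3$. On the other hand, $v\le2$ on the unit circle, and hence inside it. So $u\ge h-2$ on $(-1,1)$, and $\pi C\ge\frac12(L_+^2+L_-^2)\ge\frac14$. This proves the inequalities in (8).

Since $0\le u\le h$, the function $u$ is the Poisson integral of its boundary values. In particular, $y\,u(iy)\to C$ as $y\to\infty$.

**5. The energy.** Now let $a,b,c,d$ be the entries of $R$. At infinity,

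$$a=1+iN^2W/z+O(z^{-2}),\qquad b,c=O(1/z).$$

By the Herglotz representation, $y\,u_N(iy)$ increases with $y$, and its limit is $NW$. Hence $\liminf NW\ge C$.

For the upper bound we must exclude a contribution from large $|z|$. We use a Szegő-type test function. Write

$$Y\binom11=E_1\binom1{\Theta_1},\qquad P\binom11=E\binom1\Theta.$$

For $y\ge0$, $z\neq0$, the $\sigma_3$-inequalities show that $E,E_1\ne0$ and $|\Theta_1|\le1$. Since $g=0$ beyond $\chi_0$, they also give $|\Theta|\le e^{-Ny}$ once $\chi\ge2\chi_0$. By (A.2),

$$F:=E_1/E=(a+b\Theta_1)^{-1}=d-b\Theta.$$

Consider

$$H=2aF-1=\frac{a-b\Theta_1}{a+b\Theta_1}=1+2bc-2ab\Theta.$$

By (A.3), $\operatorname{Re}H\ge|F|^2$. By Jordan's lemma, the integral of $H-1$ over a large upper semicircle tends to zero.

Apply Cauchy's theorem along the line $y=y_0>0$, use $\operatorname{Re}H\ge0$ for $|x|<\rho$, and let $y_0\to0$. For any $\rho>0$ this gives

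$$\limsup_{X\to\infty}\int_{\rho<|x|<X}(\operatorname{Re}H-1)\,dx\le2\rho. \tag{A.9}$$

Fix $\varepsilon\in(0,1)$ and put

$$\Phi=e^{-N\Lambda},\qquad \Lambda(z)=\frac i\pi\int\frac{u(t)\,dt}{z-t}+\frac{i\varepsilon}{z+i}.$$

On the real axis $|\Phi|\le1$, so $2\operatorname{Re}(F\Phi^*)\le\operatorname{Re}H+1$. Since $d=a^*$ there, this means

$$2\operatorname{Re}(a\Phi-1)-2\operatorname{Re}(b\Theta\Phi^\#)\le\operatorname{Re}H-1. \tag{A.10}$$

Choose $\rho\ge3$, independent of $N$, so large that the real support of $u$ lies in $(-\rho,\rho)$ and $u\le y/4$ on the upper semicircle $|z|=\rho$. Hartogs' lemma [15] states that a locally bounded above sequence of subharmonic functions, converging in $L^1_{\rm loc}$ to a continuous function $u$, is at most $u+o(1)$ uniformly on compact sets. On the semicircle it gives

$$N^{-1}\ln|a\Phi|\le-\frac{\varepsilon(1+y)}{|z+i|^2}+o(1),$$

$$N^{-1}\ln|b\Theta\Phi^\#|\le2u-y-\frac{\varepsilon(1-y)}{|z-i|^2}+o(1)\le-\frac{\varepsilon}{|z-i|^2}+o(1).$$

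So both products tend to zero uniformly there.

Integrate (A.10) over $\rho<|x|<X$, deform the left hand side onto the upper semicircles of radii $\rho$ and $X$, and let $X\to\infty$. The small semicircle contributes $O(\rho)$. On the large one, the term containing $\Theta$ vanishes by Jordan's lemma, while

$$a\Phi-1=iN(NW-C-\varepsilon)/z+O(z^{-2}).$$

With (A.9) we arrive at

$$2\pi N(NW-C-\varepsilon)\le O(\rho).$$

Hence $\limsup NW\le C$. The limit $C$ is the same for every subsequence because $u$ is unique. Theorem 1 is proved.
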